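# Kernels in parity-safe digraphs beyond countably many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyrkolbotn, Claude Fable 5.2 and Walicki proved that a parity-safe digraph with countably many ends is kernel-perfect. We replace "countably many" by the optimal bound "fewer than $2^{\aleph_0}$", use a coarser notion of end, and count only ends of a special kind. In particular, a countable digraph without odd cycles is kernel-perfect, however many ends it has, if no ray contains infinitely many vertices that dominate *some* ray. We also construct a countable acyclic digraph without a kernel in which every ray is dominated by at most one vertex. This refutes Walicki's conjecture for countable digraphs.

## 1. Introduction

Paths, walks, cycles and rays are directed. A *kernel* of a digraph is an independent set $K$ such that every vertex outside $K$ has a successor in $K$. A digraph is *kernel-perfect* if every induced subgraph has a kernel.

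Let $R=r_0r_1\dots$ be a ray. A vertex $v$, on $R$ or not, *dominates* $R$ if it has an infinite *fan* to $R$: infinitely many paths of positive length from $v$ to vertices of $R$, any two sharing only $v$. The paths may meet $R$ before they end. The *type* of a path of length $\ell$ ending at $r_n$ is the parity of $\ell+n$. The vertex $v$ *parity-dominates* $R$ if some such fan has infinitely many paths of each type.

A digraph is *safe* if it has no odd cycle and no ray containing infinitely many vertices that dominate it. Replacing "dominate" by "parity-dominate" defines the larger class of *parity-safe* digraphs.

Two rays belong to the same *end* if there are infinitely many disjoint paths from each to the other. They belong to the same *coarse end* if every vertex of each reaches some vertex of the other. A coarse end is a union of ends. It may contain continuum many, as in the binary tree with all edges directed both ways.

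### Previous results

- Richardson [4] proved that digraphs with finite out-degrees and no odd cycle are kernel-perfect.
- Walicki [7] conjectured that every safe digraph is kernel-perfect, and proved this for finitely many coarse ends.
- Dyrkolbotn, Claude Fable 5.2 and Walicki [1, Theorem 1.2] proved that parity-safe digraphs with countably many ends are kernel-perfect.
- Zeng [9, Theorem 6.2] refuted the unrestricted conjecture with a kernel-free acyclic digraph of size $2^{\aleph_0}$ in which no vertex dominates a ray. As noted in [9, Remark 6.3], that construction does not give a countable kernel-free example.
- Zeng [9, Section 8] also proved a fixed-point theorem for Boolean networks. It gives kernel-perfectness for acyclic digraphs with countably many coarse ends and no finitary Yablo minor.

### New results

Call a vertex **critical** if it parity-dominates some ray, or if its strong component contains a vertex with uncountably many successors. Call a ray **critical** if it contains infinitely many critical vertices.

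**Theorem A.** *Let $G$ be a parity-safe digraph of any cardinality. If fewer than $2^{\aleph_0}$ coarse ends of $G$ contain a critical ray, then $G$ is kernel-perfect.*

Two special cases are immediate.

**Corollary B.**

1. *A parity-safe digraph with fewer than $2^{\aleph_0}$ coarse ends is kernel-perfect.*
2. *Let $G$ have countable out-degrees and no odd cycle. If no ray contains infinitely many vertices that each parity-dominate some ray, then $G$ is kernel-perfect.*

Part 1 already contains the theorem of [1]. Part 2 places no restriction on the number of ends. It shows that Walicki's conjecture becomes true for countable digraphs when "dominate it" is replaced by "dominate some ray". Without that change it is false.

**Theorem C.**

1. *There is a countable acyclic digraph without a kernel in which every ray is dominated by at most one vertex.*
2. *There is an acyclic digraph of size $\aleph_1$ without a kernel in which no vertex dominates a ray.*

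The first digraph is safe and has at most $2^{\aleph_0}$ rays. So the bound in Theorem A is optimal, even for countable acyclic safe digraphs. The two examples also show that neither clause in the definition of a critical vertex can be dropped, and that out-degree $\aleph_1$ cannot be allowed in Corollary B(2).

All results are theorems of ZFC. The main work is the case without critical vertices (Sections 4 and 5), where we use Boolean-valued models [2, Chapter 14] as a tool. We also quote three results.

- **Tarski's theorem** [6]. The fixed points of a monotone self-map $\Phi$ of a complete lattice form a complete lattice. The greatest one lies above every $x$ with $x\le\Phi(x)$.
- **Sikorski's theorem** [5]. A homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra.
- **The cover lemma** [1, Lemma 1.3]. Let $G$ have no odd cycle. Suppose every vertex lies in a set $A$ such that $G[A]$ is kernel-perfect and $A$ has only finitely many successors outside $A$. Then $G$ is kernel-perfect.

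## 2. Preliminaries

Throughout, $G$ is a digraph without odd cycles, $V$ is its vertex set, and $N(\cdot)$ denotes the set of successors. Closed walks in $G$ have even length. Hence every walk contains a path with the same ends and parity, and every strong component is bipartite (see [1, Lemma 2.1]).

We use the following terms for a set $X\subseteq V$.

- $X$ is *good* if $G[X]$ is kernel-perfect, and *bad* otherwise. It is *bipartite* if $G[X]$ is.
- For $u\in X$, $X(u)$ is the set of vertices reachable from $u$ in $G[X]$.
- A set $D\subseteq X$ is *closed in $X$* if $N(D)\cap X\subseteq D$. A *zone* of $X$ is a nonempty closed subset.
- $X$ is *convex* if every walk with both ends in $X$ lies in $X$. If $X$ is convex and $D$ is closed in $X$, then $D$ and $X\setminus D$ are convex.
- A *layering* of $X$ is a well-ordered partition of $X$ into *layers* such that every edge of $G[X]$ stays in its layer or goes to an earlier one.
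- $X$ is *cut off from* a vertex $v$ if there is a finite set $F\not\ni v$ such that $G-F$ has no path from $v$ to $X$. In particular $v\notin X$.

**Lemma 2.1.**

1. *A set with a layering into good layers is good.*
2. *Any union of good closed subsets of $X$ is good. So if $X$ is bad, some $X(u)$ is bad.*
3. *Every bad set $X$ has a nonempty subset $X^*$ such that $X\setminus X^*$ is closed in $X$ and every zone of $X^*$ is bad.*

*Proof.* (1) The hypothesis passes to subsets, so it suffices to find a kernel. Treat the layers in order. In each, delete the vertices with a previously chosen successor, and choose a kernel of the rest. The union of these choices is a kernel.

(2) Well-order the subsets and remove from each the union of the earlier ones. The nonempty remainders form a layering.

(3) Let $M$ be the union of all good closed subsets, and put $X^*=X\setminus M$. By (2), $M$ is good, so $X^*\neq\emptyset$. If $D$ were a good zone of $X^*$, then $M\cup D$ would be closed in $X$ and good, a contradiction. ∎

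Let $L$ be bipartite, with fixed colour classes $L_0,L_1$. Order its subsets by
$$X\sqsubseteq X'\iff X\cap L_0\subseteq X'\ \text{ and }\ X'\cap L_1\subseteq X .$$
This is a product of two-element chains, one for each vertex. For $E\subseteq V\setminus L$, the map
$$\Phi_E(X)=\{u\in L: N(u)\cap(X\cup E)=\emptyset\}$$
is monotone for $\sqsubseteq$. Let $\kappa_L(E)$ be its greatest fixed point. Since $\kappa_L(\emptyset)$ is a kernel of $G[L]$, bipartite sets are good. These are the canonical kernels used in [1]. We need the following locality property.

**Lemma 2.2.** *Let $A\subseteq L$. If $E\cup\kappa_L(E)$ and $E'\cup\kappa_L(E')$ agree on $N(A)\setminus A$, then they agree on $A$.*

*Proof.* Put $X=\kappa_L(E)$, $X'=\kappa_L(E')$ and $Y=(X'\cap A)\cup(X\setminus A)$. The sets $Y\cup E$ and $X'\cup E'$ agree on $N(A)$, so $\Phi_E(Y)$ agrees with $Y$ on $A$.

Let $Z$ be the $\sqsubseteq$-join of $X$ and $Y$. It agrees with $X$ outside $A$. Since $\Phi_E(Z)$ lies above both $X$ and $\Phi_E(Y)$, we have $Z\sqsubseteq\Phi_E(Z)$. Tarski's theorem gives $Z\sqsubseteq X$. Thus $X'\sqsubseteq X$ on $A$, and the reverse inequality follows by symmetry. ∎

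## 3. Building parity-dominated rays

Say that $v$ *pervades* a set $Y$ if no zone of $Y$ is cut off from $v$.

**Lemma 3.1.** *Let $Y\ne\emptyset$ have no bipartite zone.*

1. *A vertex that pervades $Y$ parity-dominates some ray.*
2. *If every zone of $Y$ contains a vertex that pervades $Y$, then $G$ is not parity-safe.*

*Proof.* We start with two observations about zones of $Y$.

(i) *Every zone $D$ contains a zone avoiding a given finite set.* It suffices to avoid one vertex $x\in D$. The zone $Y(x)$ is not bipartite, so it is not strongly connected. Hence $x\notin Y(u)$ for some $u\in Y(x)$.

(ii) *Let $v$ pervade $Y$ and let $F\not\ni v$ be finite. Every zone $D$ contains a zone $D'\not\ni v$ such that $v$ has paths of both parities in $G-F$ to every vertex of $D'$.* By (i) we may assume that $D$ avoids $F\cup\{v\}$. The vertex $v$ reaches some $u\in D$ in $G-F$. Since $Y(u)$ is not bipartite, it contains walks of both parities from $u$ to some vertex $t$. Take $D'=Y(t)$.

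Call a finite path $P$ of $G$ *fresh* if its last vertex $u$ lies in $Y$ and $Y(u)$ meets $P$ only in $u$. We build a ray as an increasing union of fresh paths, starting from one vertex of $Y$, and we choose fan paths along the way. There are two ways to extend a fresh path $P$ ending at $u$.

*Fan step for a pervading vertex $v$ and a type $\varepsilon$.* Let $F$ consist of the vertices other than $v$ on the fan paths chosen for $v$ so far. By (i) and (ii), take a zone $D'\subseteq Y(u)\setminus\{u\}$ as in (ii). Extend $P$ inside $Y(u)$ until it first meets $D'$, say at $u'$. The new path is fresh, and the position of $u'$ on the ray is now fixed. Add to the fan of $v$ a path of type $\varepsilon$ from $v$ to $u'$ in $G-F$.

*Visiting step, under the hypothesis of (2).* Extend $P$ inside $Y(u)$ to a path $P'$ ending at a pervading vertex $v\neq u$. Choose a zone $D$ disjoint from $P'$. As $v$ pervades $Y$, it has a path to $D$ that meets $P'$ only in $v$. Follow that path to its first vertex in $D$. The result is fresh.

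For (1), perform fan steps for the given vertex with alternating types. For (2), interleave infinitely many visiting steps with infinitely many fan steps of each type for each visited vertex $v$. ∎

**Corollary 3.2.** *If $v$ parity-dominates no ray, then every $X\subseteq V$ has a layering in which each layer is bipartite or cut off from $v$.*

*Proof.* By Lemma 3.1(1), every nonempty set has a zone that is bipartite or cut off from $v$. Starting with $X$, remove such a zone from the remaining set, and repeat transfinitely. ∎

**Corollary 3.3.** *If $G$ is parity-safe, every bad convex set $X$ contains two disjoint bad convex sets.*

*Proof.* The set $Y=X^*$ is convex, and its zones are bad, hence not bipartite. Apply Lemma 3.1(2) in the parity-safe digraph $H=G[Y]$. It gives a zone $D$ none of whose vertices pervades $Y$ in $H$.

By the cover lemma for $G[D]$, some $v\in D$ lies in no good set $A\subseteq D$ for which $(N(A)\cap D)\setminus A$ is finite. Some zone $D'$ is cut off from $v$ in $H$, by a finite set $F$ say. Let $A$ be the set of vertices reachable from $v$ in $H-F$. Then $A\subseteq D$ and $(N(A)\cap D)\setminus A\subseteq F$, so $A$ is bad. Since $A\subseteq Y\setminus D'$, the sets $D'$ and $Y\setminus D'$ are as required. ∎

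## 4. A generic sequence of large numbers

In Section 5 we truncate $G$ according to a family of natural numbers, larger numbers meaning later truncation. We will need to fix information about the kernel of the truncated digraph while keeping the later numbers as large as we like. The next proposition makes this possible. Its construction is modelled on Magidor's iteration of Prikry forcing [3], with an added invariance under finite changes.

Let $\theta$ be a countable ordinal, $\eta\le\theta$, and $\mathbb B$ a complete Boolean algebra. Let $M$ be a countable set of the ground model. Consider a formula with ground-model parameters that is forced to define a function $f:\mathbb N^\theta\to M$. Call $f$ **$\eta$-tame** if for every finite $J\subseteq[\eta,\theta)$ there is $b\in\mathbb N$ such that $\mathbb B$ forces:

> $f$ takes at most $b$ values on any set of functions that agree outside $J$.

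**Proposition 4.1.** *For every countable ordinal $\theta$ there are a complete Boolean algebra $\mathbb B$, a name $\dot a$ for an element of $\mathbb N^\theta$, and proper ideals $I_\eta$ of $\mathbb B$ for $\eta\le\theta$, with $I_\xi\subseteq I_\eta$ for $\eta\le\xi$, such that:*

- **(a)** *$\|\dot a(c)=k\|\in I_\eta$ whenever $\eta\le c<\theta$ and $k\in\mathbb N$;*
- **(b)** *if $f$ is $\eta$-tame and $U\in\mathbb B\setminus I_\eta$, then $U\wedge\|f(\dot a)=m\|\notin I_\eta$ for some $m$.*

*Proof.* **Notation.** Fix finite sets $\emptyset=J_0\subseteq J_1\subseteq\cdots$ with union $\theta$ and $|J_{j+1}\setminus J_j|\le1$. For $\xi\le\theta$, let $S_\xi$ be the set of finite partial functions from $\xi$ to $\mathbb N$. Thus $S_\eta\subseteq S_\xi$ for $\eta\le\xi$.

A *$\xi$-stem* is a function $\sigma:J_j\cap\xi\to\mathbb N$, for some $j$. For a partial or total function $s$, let $s^\sigma$ be the function that equals $\sigma$ on $\operatorname{dom}\sigma$ and equals $s$ elsewhere. For $U\subseteq S_\xi$ and $c<\xi$, put
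$$U^\sigma=\{s\in S_\xi:s^\sigma\in U\},\qquad U\langle c,k\rangle=\{s\in S_c:s\cup\{(c,k)\}\in U\}.$$
We call the sets $U\langle c,k\rangle$ the *sections* of $U$ at $c$. Write $[\sigma]$ for the set of $s\in S_\xi$ extending $\sigma$, and $[c\mapsto k]$ for the set of those with $s(c)=k$.

**The algebras.** We construct fields $\mathbb B_\xi$ of subsets of $S_\xi$. Each will be complete as a Boolean algebra, though infinite suprema need not be unions. They will satisfy:

1. $U\cap S_\eta\in\mathbb B_\eta$ for $U\in\mathbb B_\xi$ and $\eta\le\xi$.
2. For each $c<\xi$, the sets $[c\mapsto k]$, $k\in\mathbb N$, form a maximal antichain of $\mathbb B_\xi$.
3. $U^\sigma\in\mathbb B_\xi$ for $U\in\mathbb B_\xi$ and every $\xi$-stem $\sigma$.

We first note some consequences. Fix $J=J_j\cap\xi$. The sets $[\tau]$, $\tau\in\mathbb N^J$, form a maximal antichain. For $\sigma,\tau\in\mathbb N^J$,
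$$U\mapsto U^\sigma\cap[\tau]\quad\text{is an isomorphism}\quad \mathbb B_\xi{\restriction}[\sigma]\to\mathbb B_\xi{\restriction}[\tau]. \tag{4.1}$$
Hence $U\mapsto U^\sigma$ is an endomorphism of $\mathbb B_\xi$ that preserves all suprema. Its range $\mathbb A$ consists of the members of $\mathbb B_\xi$ that do not depend on the coordinates in $J$. The algebra $\mathbb A$ is isomorphic to $\mathbb B_\xi{\restriction}[\sigma]$, so it is complete. Moreover,
$$U\mapsto(U^\tau)_{\tau\in\mathbb N^J}\quad\text{is an isomorphism}\quad\mathbb B_\xi\to\prod_{\tau}\mathbb A. \tag{4.2}$$

Let $\mathbb B_0$ be the power set of the one-element set $S_0$.

*Successor step.* Suppose $\mathbb B_c$ is given. Let $j$ satisfy $J_{j+1}\setminus J_j=\{c\}$. Take $J=J_j\cap c$ and the corresponding algebra $\mathbb A\subseteq\mathbb B_c$. By Sikorski's theorem, there is a homomorphism $\mu:\mathbb A^{\mathbb N}\to\mathbb A$ that sends each eventually constant sequence to its eventual value. Using (4.2), define $\lambda_c:\mathbb B_c^{\mathbb N}\to\mathbb B_c$ by
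$$\lambda_c\big((U_k)_k\big)^\tau=\mu\big((U_k^\tau)_k\big)\qquad(\tau\in\mathbb N^J).$$
This too is a homomorphism sending eventually constant sequences to their eventual values. By monotonicity,
$$\lambda_c\big((U_k)_k\big)\subseteq\bigvee_kU_k. \tag{4.3}$$
If $\sigma$ is a $c$-stem with domain inside $J$, then $(U^\sigma)^\tau=U^{(\tau^\sigma)}$ for all $\tau\in\mathbb N^J$. It follows that
$$\lambda_c\big((U_k^\sigma)_k\big)=\lambda_c\big((U_k)_k\big)^\sigma. \tag{4.4}$$

Let $\mathbb B_{c+1}$ consist of the sets $U\subseteq S_{c+1}$ whose sections at $c$ lie in $\mathbb B_c$ and which satisfy
$$U\cap S_c=\lambda_c\big((U\langle c,k\rangle)_k\big).$$
This is a field of sets isomorphic to $\mathbb B_c^{\mathbb N}$, so it is complete. Property 1 is clear.

The sets in property 2 belong to $\mathbb B_{c+1}$, because their sections are eventually equal to their intersections with $S_c$. The antichains are maximal because every nonempty member of $\mathbb B_{c+1}$ has a nonempty section, to which the induction hypothesis applies.

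For property 3, if $c\notin\operatorname{dom}\sigma$, then $\operatorname{dom}\sigma\subseteq J$ and (4.4) applies. If $c\in\operatorname{dom}\sigma$, then $U^\sigma\cap S_c$ and all sections of $U^\sigma$ equal $(U\langle c,\sigma(c)\rangle)^{\sigma\restriction c}$.

*Limit step.* Let $\mathbb B_\xi$ consist of the sets $U\subseteq S_\xi$ with $U\cap S_\eta\in\mathbb B_\eta$ for all $\eta<\xi$. This is a field of sets. Properties 1–3 follow by intersecting with $S_\eta$ for large $\eta<\xi$.

For completeness, take $\xi_0<\xi_1<\cdots$ cofinal in $\xi$. Then $\mathbb B_\xi$ is order-isomorphic to the set of fixed points of the monotone map
$$(U_n)_n\mapsto(U_{n+1}\cap S_{\xi_n})_n$$
on $\prod_n\mathbb B_{\xi_n}$. It is therefore complete by Tarski's theorem.

Now put $\mathbb B=\mathbb B_\theta$ and $I_\eta=\{U\in\mathbb B:U\cap S_\eta=\emptyset\}$. Define $\dot a$ by $\|\dot a(c)=k\|=[c\mapsto k]$. The ideals are proper and decreasing, and (a) holds.

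**Proof of (b).** Let $f$ be $\eta$-tame and put $E_m=\|f(\dot a)=m\|$, so that $\bigvee_mE_m=1$. For a $\theta$-stem $\sigma$, the isomorphism (4.1) carries the name $\dot a$ below $[\sigma]$ to the name $\dot a^\sigma$ below $[\tau]$. Isomorphisms preserve Boolean values, $f$ has only ground-model parameters, and the sets $[\tau]$ form a maximal antichain. Therefore
$$E_m^\sigma=\|f(\dot a^\sigma)=m\|. \tag{4.5}$$

*Claim. For each $c\in[\eta,\theta)$ there is $b$ such that $\bigcap_{r=0}^{b}E_{m_r}\langle c,k_r\rangle=\emptyset$ for all distinct $m_0,\dots,m_b$ and all $k_0,\dots,k_b$.*

Take $J=J_j$ containing $c$, and let $b$ be the tameness bound for $J\cap[c,\theta)$. Suppose such an intersection is nonempty. Then it meets $[\tau]$ for some $\tau\in\mathbb N^{J\cap c}$. For every $\xi$ with $c<\xi\le\theta$ we find functions $\sigma_r:J\cap\xi\to\mathbb N$, all extending $\tau$, such that
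$$\bigcap_{r=0}^b(E_{m_r}\cap S_\xi)^{\sigma_r}\ne\emptyset\quad\text{in }\mathbb B_\xi. \tag{4.6}$$

For $\xi=c+1$, take $\sigma_r=\tau\cup\{(c,k_r)\}$. As $\xi$ grows, (4.6) persists as long as $J\cap\xi$ is unchanged. So we only have to pass from $d$ to $d+1$ for the finitely many $d\in J$ above $c$. By (4.3), $E_{m_r}\cap S_d\subseteq\bigvee_lE_{m_r}\langle d,l\rangle$. The maps $U\mapsto U^{\sigma_r}$ preserve suprema, so we can choose $l_0,\dots,l_b$ in turn with
$$\bigcap_r(E_{m_r}\langle d,l_r\rangle)^{\sigma_r}\neq\emptyset.$$
Adding $(d,l_r)$ to $\sigma_r$ gives (4.6) for $d+1$.

At $\xi=\theta$, (4.5) and (4.6) give a nonzero condition forcing that $f$ takes $b+1$ values on the functions $\dot a^{\sigma_r}$. These agree outside $J\cap[c,\theta)$, contradicting the choice of $b$. This proves the claim.

Now suppose (b) fails for $U$. Then $W_\eta=U\cap S_\eta$ is nonempty and disjoint from every $E_m$. We construct $W_\xi\in\mathbb B_\xi$ for $\eta\le\xi\le\theta$, disjoint from every $E_m$, with $W_\xi\cap S_\zeta=W_\zeta$ for $\eta\le\zeta\le\xi$. Then $W_\theta$ contradicts $\bigvee_mE_m=1$.

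At limits take unions. Given $W_c$, put $D_k=\bigvee_mE_m\langle c,k\rangle$ in $\mathbb B_c$. We show that
$$W:=W_c\cap\lambda_c\big((D_k)_k\big)=\emptyset.$$
Suppose not. By the claim, there is a longest finite list of pairs $(m_r,k_r)$, with distinct $m_r$, such that $W'=W\cap\bigcap_rE_{m_r}\langle c,k_r\rangle$ is nonempty. Then $W'$ misses $E_m\langle c,k\rangle$ for every $k$ and every $m$ not on the list. Hence
$$W'\cap D_k\subseteq\bigcup_rE_{m_r}\langle c,k\rangle\quad\text{for all }k.$$
Applying the homomorphism $\lambda_c$ gives $W'\subseteq\bigcup_rE_{m_r}$. This contradicts $\emptyset\ne W'\subseteq W_c$.

Let $W_{c+1}$ be the member of $\mathbb B_{c+1}$ with sections $W_c\setminus D_k$. Its intersection with $S_c$ is $W_c\setminus W=W_c$, and it misses every $E_m$. ∎

## 5. Digraphs without critical vertices

**Theorem 5.1.** *If $G$ has no odd cycle, all out-degrees are countable, and no vertex parity-dominates a ray, then $G$ is kernel-perfect.*

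*Proof.* Each set $V(u)$ is countable, and the hypotheses pass to induced subgraphs. By Lemma 2.1(2), it suffices to find a kernel when $V=\{v_0,v_1,\dots\}$ is countable (repetitions are allowed). Suppose there is none. In particular, $V$ is not bipartite.

**Step 1: ranks.** Put $N[v]=\{v\}\cup N(v)$. Let $T$ be the tree of finite sequences $(w_0,\dots,w_{n-1})$, with $w_i\in N[v_i]$, whose entries form an independent set. The entries of an infinite branch would form a kernel. So $T$ is countable and well-founded. Fix a map $\operatorname{rk}:T\to\omega_1$ that strictly decreases under proper extension, and put $\alpha=\operatorname{rk}(\emptyset)+1$.

**Step 2: cells and nodes.** Define layerings $\mathcal Q_n$ of $V$, starting with $\mathcal Q_0=\{V\}$. To obtain $\mathcal Q_{n+1}$, keep the bipartite layers of $\mathcal Q_n$, and replace each other layer by its layering from Corollary 3.2 for $v_n$.

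A *cell* is a bipartite layer of some $\mathcal Q_n$. Fix a two-colouring of each cell. A *node of depth $n$* is a non-bipartite layer of $\mathcal Q_n$; nodes of different depths are regarded as distinct. The nodes form a countable tree with root $V$, and we write $c^-$ for the parent of a node $c$. By construction,
$$\text{every node of depth greater than $n$ is cut off from }v_n. \tag{5.1}$$
In particular $v_n$ lies in no such node, so the cells partition $V$. They inherit a linear order from the layerings, and every edge stays in its cell or goes to an earlier one. This order need not be a well-order.

Identify the non-root nodes with the ordinals below some countable $\theta$, in such a way that those of depth at most $n$ form an initial segment $\eta_n$.

**Step 3: truncations.** For $0<\beta\le\alpha$, fix ordinals $\beta[k]<\beta$, $k\in\mathbb N$, such that every $\gamma<\beta$ satisfies $\gamma\le\beta[k]$ for all large $k$. Put $0[k]=0$. For $a\in\mathbb N^\theta$, label the nodes by
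$$\rho_a(\text{root})=\alpha,\qquad\rho_a(c)=\rho_a(c^-)[a(c)].$$
Call a cell *alive* for $a$ if every node containing it has a positive label.

The alive cells are well-ordered. Indeed, suppose they contain an infinite descending sequence. For each $n$, the sequence eventually stays in one layer of $\mathcal Q_n$. That layer contains several cells, so it is a node. These nodes form an infinite branch whose labels are positive and hence strictly decreasing, which is impossible.

Define a subset $K(a)$ of the union of the alive cells by recursion along this well-order:
$$K(a)\cap L=\kappa_L(E),\quad\text{where $E$ is the part of $K(a)$ in the cells before $L$}.$$
Then $K(a)$ is a kernel of the subgraph induced by the alive cells.

Take $\mathbb B$, $\dot a$ and the ideals from Proposition 4.1. The objects fixed so far keep their stated properties in the Boolean-valued extension, since well-orders remain well-orders and there are no new finite paths. So the definitions of $\rho_a$ and $K(a)$, and the next argument, apply there too.

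**Step 4: tameness.** Let $f_n(a)$ be the first vertex, in our enumeration, of $K(a)\cap N[v_n]$, or a symbol $*$ if there is none. We show that $f_n$ is $\eta_n$-tame.

Let $J\subseteq[\eta_n,\theta)$ be finite. By (5.1), there is a finite $F\not\ni v_n$ such that the set $A$ of vertices reachable from $v_n$ in $G-F$ misses all nodes in $J$. Note that $N(A)\subseteq A\cup F$.

Suppose $a,a'$ agree outside $J$ and $K(a)\cap F=K(a')\cap F$. A cell $L$ meeting $A$ lies in no node of $J$, so it is alive for both $a$ and $a'$ or for neither. Every successor of $A\cap L$ outside $A\cap L$ lies in $F$, or lies in $A$ and in an earlier cell. Induction along the alive cells, applying Lemma 2.2 to $A\cap L$, shows that $K(a)$ and $K(a')$ agree on $A$.

As $N[v_n]\subseteq A\cup F$, we get $f_n(a)=f_n(a')$. Thus $2^{|F|}$ is a tameness bound for $J$.

**Step 5: an infinite branch of $T$.** For $t\in T$ of length $n$, let $\Psi_t(a)$ be the statement:

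> all entries of $t$ lie in $K(a)$, and $\rho_a(c)>\operatorname{rk}(t)$ for every node $c$ of depth at most $n$.

Call $t$ *viable* if $\|\Psi_t(\dot a)\|\notin I_{\eta_n}$. The empty sequence is viable. We show that every viable $t$ has a viable proper extension, contradicting the well-foundedness of $T$.

Let $t$ be viable of length $n$, and put $I=I_{\eta_n}$. If $\Psi_t(a)$ holds, then the cell of $v_n$ is alive, so $f_n(a)\ne*$. By Step 4 and Proposition 4.1(b), there is $w\in N[v_n]$ with
$$U=\|\Psi_t(\dot a)\text{ and }w\in K(\dot a)\|\notin I.$$
Since $U\neq0$ and $K(\dot a)$ is forced to be independent, $t'=t^\frown w$ belongs to $T$.

Let $g(a)$ be the first node $c$ of depth $n+1$ with $\rho_a(c)\le\operatorname{rk}(t')$, or $*$ if there is none. Changing $a$ on a finite set $J\subseteq[\eta_n,\theta)$ changes labels at depth $n+1$ only at nodes of $J$. So $g$ is $\eta_n$-tame, with bound $|J|+1$. Choose $m$ with
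$$U'=U\wedge\|g(\dot a)=m\|\notin I.$$

Suppose $m$ is a node $c$. The function $a\mapsto\rho_a(c^-)$ is $\eta_n$-tame with bound $1$. So for some $\beta\le\alpha$,
$$U''=U'\wedge\|\rho_{\dot a}(c^-)=\beta\|\notin I.$$
Here $\beta>\operatorname{rk}(t)$, because $U''$ forces $\Psi_t(\dot a)$. Hence there is $k_0$ such that $\beta[k]\ge\operatorname{rk}(t)>\operatorname{rk}(t')$ for all $k\ge k_0$. It follows that
$$U''\le\bigvee_{k<k_0}\|\dot a(c)=k\|.$$
The right side belongs to $I$ by Proposition 4.1(a), a contradiction.

So $m=*$, and $U'\le\|\Psi_{t'}(\dot a)\|$. Since $I_{\eta_{n+1}}\subseteq I$, the sequence $t'$ is viable. ∎

## 6. Proof of Theorem A

Let $G$ be parity-safe and not kernel-perfect. We find $2^{\aleph_0}$ critical rays in distinct coarse ends. A *rooted set* is a pair $(X,r)$ such that $X$ is bad and convex, $r\in X$, and $X=X(r)$. One exists by Lemma 2.1(2).

**Lemma 6.1.** *For every rooted set $(X,r)$ there are rooted sets $(X_0,r_0)$ and $(X_1,r_1)$, with $X_0,X_1$ disjoint subsets of $X$, and paths $P_i$ in $X$ from $r$ to $r_i$, such that $P_i$ meets $X_i$ only in $r_i$ and contains a critical vertex other than $r_i$.*

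*Proof.* The set $Y=X^*$ is bad and convex. It contains $r$, since otherwise the closed set $X\setminus Y$ would contain $X(r)=X$. By convexity, $Y=Y(r)$.

By Theorem 5.1, some $v\in Y$ has uncountably many successors or parity-dominates a ray within $G[Y]$. Let $S$ be its strong component, which lies in $Y$ by convexity. We find a path $P$ in $Y$ from $r$ that contains a critical vertex of $S$ and whose last edge goes from $S$ to a vertex $u\notin S$.

*Case 1: $v$ has uncountably many successors.* All vertices of $S$ are critical. The set $S$ is bipartite, hence good, so it is not a zone of $Y$. Take an edge $w\to u$ with $w\in S$ and $u\in Y\setminus S$, and precede it by a path from $r$ to $w$. That path avoids $u$, which cannot reach $S$.

*Case 2: $v$ parity-dominates a ray $R$ within $G[Y]$.* Fix a fan witnessing this. Infinitely many of its paths end outside $S$. For otherwise a tail of $R$, and all but finitely many fan paths, would lie in the bipartite set $S$, and then all but finitely many fan paths would have the same type. Take a path from $r$ to $v$, and a fan path that meets it only in $v$ and ends outside $S$. Follow the two paths, stopping at the first vertex $u$ of the fan path outside $S$.

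In both cases, every vertex of $P$ other than $u$ reaches $S$, and $u$ does not. So the bad convex set $Y(u)$ meets $P$ only in $u$.

By Corollary 3.3, $Y(u)$ contains disjoint bad convex sets $D_0,D_1$. Choose $t_i\in D_i$ such that $X_i=D_i(t_i)$ is bad. Take a path from $u$ to $t_i$ in $Y(u)$, and let $r_i$ be its first vertex in $X_i$. The set $X_i$ is convex, so $X_i=X_i(r_i)$. Extending $P$ along this path up to $r_i$ gives $P_i$. ∎

Iterate the lemma to obtain rooted sets $(X_s,r_s)$ for all finite binary sequences $s$, with paths from $r_s$ to $r_{s0}$ and $r_{s1}$. For $z\in2^{\mathbb N}$, the paths along $z$ concatenate to a critical ray $R_z$, which has a tail in every $X_{z\restriction n}$.

If $z\ne z'$, then $R_z$ and $R_{z'}$ have tails in disjoint convex sets. Were they in the same coarse end, there would be a walk from the first tail to the second and back to the first, contradicting convexity. So at least $2^{\aleph_0}$ coarse ends contain a critical ray. ∎

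## 7. Proof of Theorem C

Both examples follow Zeng's idea [9] of indexing blocks by the tree $\mathbb N^{<\omega}$ and forcing an infinite descent. We write $sn$ for the sequence $s$ followed by $n$.

### 7.1 The countable example

In Yablo's paradox [8], sentence $n$ says that all later sentences are false. In our block $s$, sentence $n$ says this only up to a finite bound, which is supplied by block $sn$. The bounded statement can be expressed with finite out-degrees.

For each $s\in\mathbb N^{<\omega}$, the block $B_s$ has the following vertices, where $n,m\in\mathbb N$, and $n<m$ whenever both occur.

| Vertex | Successors |
|---|---|
| $d^s$ | $p^s_{i,j}$ for all $i<j$ |
| $p^s_{n,m}$ | $\bar x^s_n$ and $\bar x^s_m$ |
| $\bar x^s_n$ | $x^s_n$ |
| $x^s_n$ | $z^s_{n,n+1}$ |
| $z^s_{n,m}$ | $y^s_{n,m}$, $d^{sn}$, and $p^{sn}_{i,j}$ for all $i<j<m$ |
| $y^s_{n,m}$ | $x^s_m$ and $z^s_{n,m+1}$ |

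The digraph is countable.

**It is acyclic.** Edges between blocks go from a parent to a child. Within a block, list first $d$, then the vertices $p_{n,m}$, then the vertices $\bar x_n$, and then, for $n=0,1,\dots$ in turn, the sequence
$$x_n,\ z_{n,n+1},\ y_{n,n+1},\ z_{n,n+2},\ y_{n,n+2},\ \dots$$
Every edge of the block goes forward in this order.

**Each ray is dominated by at most one vertex.** A dominating vertex has infinite out-degree, so it is some $d^s$. Suppose $d^s$ dominates $R$, and $R$ has no tail in $B_s$. Then, for some $n$, a tail of $R$ lies in the blocks whose indices extend $sn$. Every path from $d^s$ to these blocks passes through $x^s_n$, which rules out an infinite fan. So $R$ has a tail in $B_s$, and this determines $s$.

**It has no kernel.** Suppose $K$ is a kernel. Put $A_s=\{n:x^s_n\in K\}$. Let $b_s$ be the second smallest element of $A_s$, or $0$ if $|A_s|<2$.

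We have $p^s_{i,j}\in K$ exactly when $i,j\in A_s$, and $d^s\in K$ exactly when $|A_s|<2$. Since $m\ge1$, the vertex $z^s_{n,m}$ has a successor in $K\cap B_{sn}$ exactly when $b_{sn}<m$. Therefore
$$z^s_{n,m}\in K\iff m\le b_{sn}\ \text{ and }\ \big(m\in A_s\text{ or }z^s_{n,m+1}\in K\big).$$
By downward induction on $m$, we get $z^s_{n,m}\in K$ exactly when $A_s$ meets the interval $[m,b_{sn}]$. Hence
$$n\in A_s\iff A_s\text{ has no element $m$ with }n<m\le b_{sn}. \tag{7.1}$$

By (7.1), every $n$ either belongs to $A_s$ or lies below an element of $A_s$. So $A_s$ is infinite. For $n=\min A_s$ we have $b_s\in A_s$ and $b_s>n$, so (7.1) gives $b_s>b_{sn}$. Choosing $s$ with $b_s$ least yields a contradiction. ∎

### 7.2 The example of size $\aleph_1$

We use the dependency pattern of [9, Section 3], with countable ordinals in place of Zeng's coding of sequences.

Fix distinct $r_\beta\in2^{\mathbb N}$ for $\beta<\omega_1$. Take Boolean variables $x^s_i$ for $s\in\mathbb N^{<\omega}$ and $i\in\mathbb N$. Given an assignment, put $o_s=\beta$ if $(x^s_i)_i=r_\beta$, and $o_s=0$ if there is no such $\beta$. Let $\gamma_s<\omega_1$ be the least ordinal that exceeds $o_{sn}$ for all large $n$. The equations
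$$x^s_i=r_{\gamma_s}(i) \tag{7.2}$$
have no solution: they imply that every $s$ has an $n$ with $o_s=\gamma_s>o_{sn}$.

For $0<\gamma<\omega_1$ and any $i$, the statement $\gamma_s\le\gamma$ is expressed by
$$\bigvee_{l\ge i}\ \bigwedge_{n\ge l}\ \bigwedge_{\gamma\le\beta<\omega_1}\ \bigvee_{j}\ \big(x^{sn}_j\ne r_\beta(j)\big).$$
So the right side of (7.2) is given by a formula of finite depth, with conjunctions and disjunctions of size at most $\aleph_1$, in the variables $x^{sn}_j$ with $n\ge i$.

Rewrite this formula using only the connective "none of". Take its syntax tree, directed away from the root. Identify the root with $x^s_i$ and the leaves with the corresponding variables. Give the root and the inner vertices the index $s$. The union of these trees is an acyclic digraph of size $\aleph_1$. A kernel would solve (7.2), so there is none.

The trees have finite depth, so the indices along any ray $R$ follow an infinite branch of $\mathbb N^{<\omega}$. Given a vertex $u$, choose $sn$ on this branch with $s$ longer than the index of $u$. Every path from $u$ to a vertex whose index extends $sn$ passes through one of $x^s_0,\dots,x^s_n$. Hence $u$ does not dominate $R$. ∎
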